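# Measuring $d$-wave pairing in the repulsive Hubbard model without long-range transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superconductivity in the repulsive Fermi-Hubbard model is diagnosed by a correlator that removes a pair of atoms in one place and creates it in another. Existing single-copy protocols either switch to the attractive model, which fails in the presence of diagonal hopping, or bring atoms from the two places together. We show that neither step is needed. A number-conserving circuit of fixed depth $D$, acting on the sample and one plane of auxiliary atoms, gives an unbiased estimate of the pairing correlator at any distance $r$ in any state. Accuracy $\varepsilon$ takes $\varepsilon^{-2}r^{O(1/D^4)}$ shots, and we prove that this scaling is optimal. In particular, depth of order $(\log r)^{1/4}$ is necessary and sufficient for a number of shots independent of distance. The circuit can be executed exactly with global pulses at any fixed nonzero interaction strength.

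---

Quantum gas microscopes image the Fermi-Hubbard model site by site [1] and are reaching ever lower temperatures in its doped regime [2]. Whether that regime contains a $d$-wave superconductor is decided by pairing correlations at long distance. An ordinary image does not reveal them, because they transfer two atoms from one region to another.

One remedy is to simulate the attractive model, where a particle-hole transformation turns pairing into a correlation of local spin observables [3,4]. Mark *et al.* [5] showed how to read these out with global pulses on two-site dimers. However, the transformation requires a bipartite lattice. It gives the two spin species opposite signs of the diagonal hopping $t'$, a term that stabilizes superconductivity in numerical studies [6].

The other remedy keeps the repulsive model and makes atoms from the two regions interfere, through free flight [7], site swaps [8], or gates between distant sites [9]. The recent phase microscope of Weitenberg *et al.* [10] accommodates $t'$ in this way. It switches off the lattice and the interactions, then displaces part of each atom's amplitude by the full distance $r$. Such transport has been regarded as unavoidable for the repulsive model [5]. Interfering two copies of the sample avoids it but yields products of correlators [11]. An external phase reference [12] must itself be coherent across the distance $r$.

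In this work, we measure the pairing correlator of the repulsive model while every atom stays within a fixed distance of its starting point. The protocol assumes nothing about the state, so $t'$ is allowed. We also determine, up to constants, the best possible trade-off between readout depth and number of shots.

Two ideas are combined. (i) A small block of the lattice can be measured as if atom number were not conserved, at the price of an unknown phase attached to that block. This is the principle of quantum reference frames [13]. (ii) Phase differences between neighboring blocks can be recorded in the same image. In two dimensions they can be combined classically with a loss that is only a small power of the distance.

*Pairing correlator and readout model.—* For a bond $a=(i,i')$, let $S_a^\dagger=c^\dagger_{i\uparrow}c^\dagger_{i'\downarrow}-c^\dagger_{i\downarrow}c^\dagger_{i'\uparrow}$. For disjoint bonds $a,b$ at distance $r$ (in the maximum norm), we seek

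$$G_{ab}=\mathrm{Re}\,\langle S_a^\dagger S_b\rangle .$$

The signature of $d$-wave order is a sign change when $b$ is turned by $90^\circ$.

A *depth-$D$ readout* uses an auxiliary plane prepared in a Fock state. It applies $D$ layers of number-conserving gates on neighboring sites, within or between the planes, and takes one spin- and site-resolved image. Classical processing is unrestricted, and settings may be chosen adaptively between shots. Both planes are assumed large enough that their edges play no role; the sample may be padded with empty sites.

Let $N(r,D,\varepsilon)$ be the least number of shots that estimates $G_{ab}$ within $\pm\varepsilon$, with probability at least $2/3$, for every state. When $r>2D+2$, no imaged site has both bonds in its past light cone. Below, $c$ and $C$ denote positive absolute constants whose values may change. Phases are measured in turns, with $\omega(x)=e^{2\pi ix}$.

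*Measurement protocol.—* The auxiliary plane contains *pair qubits*, which are empty or doubly occupied sites, and *spin qubits*, which are singly occupied sites. We divide it into cells of side $\kappa$, a fixed power of two. We group the cells into blocks of side $R=\kappa2^k$ and set $K=4^k$.

Choose any set $\mathcal B$ of disjoint bonds with at most two per cell. The choice is stored in the initial auxiliary spins. A random choice contains any given disjoint pair with probability at least $c$, so all correlators are acquired in parallel. There are four steps.

1. **Load.** For each $a\in\mathcal B$, a beam splitter turns $S_a^\dagger$ into the sum of two on-site pair creation operators. Doublons are moved into two pair qubits and single atoms are left behind. Then $S_a^\dagger$ acts as $p_1\sigma_1^++p_2\sigma_2^+$, where $p_j=0$ if a single atom was left behind and $p_j=1$ otherwise.

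2. **Link.** Neighboring blocks $u,v$ share $K-1$ auxiliary pairs in the state
$$\sum_{m=0}^{K-1}\chi_m|m\rangle_u|K-1-m\rangle_v,\qquad \chi_m=\sqrt{\tfrac{2}{K+1}}\,\sin\tfrac{\pi(m+1)}{K+1}.\tag{1}$$
Here $|m\rangle$ is a *register* holding $m$ pairs: its $i$th group of $2^i$ sites is full or empty according to the $i$th binary digit of $m$. Shared particles serve as a phase reference in Ref. [14], and the sine profile is standard in phase estimation [15].

3. **Collect.** Each block copies the configuration $z$ of all its pair qubits into spins and gathers the pairs in one register:
$$|z\rangle_{\rm pair}|0\rangle_{\rm spin}\mapsto\big|\,|z|\,\big\rangle_{\rm pair}|z\rangle_{\rm spin},\qquad |z|=\textstyle\sum_jz_j.\tag{2}$$

4. **Image.** The spins that came from bonds are measured in the $X$ basis, with outcomes $x_j=\pm1$. Those that came from links are measured in a Fourier basis.

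Appendix A implements these steps in depth $O(R)$.

After step 3, the pair qubits of block $u$ remember only their total number $Q_u$. The spins therefore carry the earlier state of the pair qubits, dephased in each $Q_u$. This dephasing is the average over rotations $\prod_u\omega(\theta_uQ_u)$ with independent uniform $\theta_u$. We may thus treat the $\theta_u$ as hidden classical variables.

Given $\theta$, the number $o_a=p_1x_1+p_2x_2$ for a bond in block $u$ is the result of measuring

$$O_a(\theta_u)=\omega(-\theta_u)S_a^\dagger+\omega(\theta_u)S_a.\tag{3}$$

Up to its phase, this is the observable that Ref. [5] accesses in the attractive model. Each link $e$ from $v$ to $u$ returns

$$\phi_e=\theta_u-\theta_v+\xi_e \pmod 1,\qquad \mathbb E\,\xi_e^2\le 2/K^2.\tag{4}$$

The errors $\xi_e$ are independent, symmetric, and independent of $\theta$ and of the bond outcomes; see the End Matter (EM).

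*Sample efficiency.—* It remains to estimate $\theta_u-\theta_v$ for distant blocks. Summing Eq. (4) along one path loses signal exponentially in its length. Averaging over many paths should do better, but the data are known only modulo 1, and vortices obstruct the average.

This is the problem of phase synchronization on a grid. Long-range recovery is possible in three dimensions [16,17] and impossible in two [16]. Studies of the random-phase XY model point to a power law in two dimensions [18]. Appendix B proves the quantitative form we need.

**Proposition.** *Let the $\xi_e\in(-\frac12,\frac12)$ be independent and symmetric, with densities, and let $\mathbb E\xi_e^2\le\sigma^2\le c$. For blocks $u,v$ that are $s\ge1$ blocks apart, there is an explicit function $\Psi$ of the link data such that*
$$\Psi=\theta_u-\theta_v+X(\xi)\pmod 1,\qquad \lambda\equiv\mathbb E\,\omega(X)\ge(2s)^{-C\sigma^2}.$$

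For $a$ in block $u$ and $b$ in block $v\ne u$, our estimator is

$$\hat G_{ab}=\lambda^{-1}\,o_ao_b\cos2\pi\Psi.\tag{5}$$

The number $\lambda$ does not depend on the sample and can be computed classically. Since $K$ is of order $D^2$, we obtain the main result.

**Theorem 1.** *For every $D$ above an absolute constant $D_0$, there is a depth-$D$ readout with the following property. For every state and all $a\ne b$ in $\mathcal B$, one shot gives an unbiased estimate of $G_{ab}$ of modulus at most $Cr^{C/D^4}$. The circuit is periodic in space and does not depend on $a$, $b$ or $r$.*

The dependence on depth cannot be improved.

**Theorem 2.** *For all $D\ge1$ and $\varepsilon\le1/4$,*
$$N(r,D,\varepsilon)\ge c\,\varepsilon^{-2}r^{c/D^4}.$$
*This also holds with any fixed number of auxiliary planes, with $c$ depending on that number.*

Both theorems are proved in the EM. Together with Chebyshev's inequality they give, for $D\ge D_0$ and $\varepsilon\le1/4$,

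$$c\,\varepsilon^{-2}r^{c/D^4}\le N(r,D,\varepsilon)\le C\,\varepsilon^{-2}r^{C/D^4}.\tag{6}$$

Thus, for any $\eta>0$, a fixed depth suffices to measure pairing at all distances with overhead $O(r^\eta)$. The overhead stays bounded if and only if $D$ grows at least as $(\log r)^{1/4}$. Bringing the two bonds together on the lattice would take depth of order $r$.

Theorem 2 is a which-path bound, analogous to the McBryan–Spencer bound in two-dimensional statistical mechanics [19]. Each ring around $a$ reveals a little about whether a pair started inside it, and there are of order $\log r$ independent rings. The bound concerns the worst-case state, and it does not cover mid-circuit measurements with long-range feedforward.

*Robustness.—* The Proposition uses only symmetry and a second moment. Suppose each link state suffers an independent random phase kick with a known symmetric distribution of variance $\sigma_\zeta^2$. Complete dephasing with probability $p$ is the case $\sigma_\zeta^2=p/12$.

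The kick adds to $\xi_e$. Below a constant threshold, Eq. (5) with the corresponding $\lambda$ therefore remains unbiased, and the overhead is $Cr^{C(D^{-4}+\sigma_\zeta^2)}$. Along a single chain of $s$ links, the same failures would reduce the signal by $(1-p)^s$. We do not treat general gate errors.

*Global control.—* Reference [5] uses five global controls: dimer hopping, tilt, a microwave drive, a Zeeman field, and a Zeeman gradient. These also suffice here, provided the dimers and gradients can be oriented along each lattice axis, including between the planes. Programmable globally controlled lattices are studied more generally in Ref. [20].

**Theorem 3.** *For any fixed $U\neq0$ and hopping strength $t>0$, the circuit of Theorem 1 can be executed exactly with these controls in time $O(D^6)$. The prefactor depends on $U$, $t$ and the field strengths, but not on $r$ or the lattice size.*

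The proof is in Appendix C. The only site-resolved preparation is the initial auxiliary Fock pattern.

*Outlook.—* Long-range pairing in the repulsive model is accessible to strictly local readout, and Eq. (6) gives the cost. This is a result about scaling. The constant $D_0$ in our proof is very large, and at present lattice sizes the schemes of Refs. [5,10] are much simpler. Natural next steps are to find short circuits with a useful exponent, and to ask whether a superconducting sample can supply its own links.

## End matter

*Link statistics.—* Fix $\theta$. The sample and the links are then in a product state, so their outcomes are independent. Consider one link and let $\Delta=\theta_u-\theta_v$.

CNOT gates reduce each group of spins to a single digit. After the digits at $v$ are flipped, the state is $\sum_m\chi_m\omega(m\Delta)|m\rangle|m\rangle$ up to a global phase. At each end we add one blank qubit, apply the Fourier transform modulo $M=2K$, and measure.

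Let $P(x)=|\sum_m\chi_m\omega(mx)|^2$, an even probability density on the circle. The two outcomes $j,j'$ have probability $M^{-2}P(\Delta-(j+j')/M)$. Hence $\delta=(j+j')/M \bmod 1$ has probability $P(\delta-\Delta)/M$.

In post-processing, we add to $\delta$ a random number with density $P$ and call the sum $\phi$. Its density is

$$\frac1M\sum_\delta P(\delta-\Delta)P(\phi-\delta)=(P*P)(\phi-\Delta).$$

The sum equals the integral because the summand is a trigonometric polynomial in $\delta$ of degree at most $2K-2<M$. Thus $\xi=\phi-\Delta$ has the even density $P*P$, whatever $\theta$ is.

Finally, $\sum_m\chi_m\chi_{m+1}=\cos\frac{\pi}{K+1}$, and $1-\cos2\pi\xi\ge8\xi^2$ for $|\xi|\le\frac12$. So $\mathbb E\xi^2\le\frac18\sin^2\frac\pi{K+1}\le2/K^2$, which proves Eq. (4).

*Proof of Theorem 1.—* By Eq. (3),

$$\mathbb E[o_ao_b|\theta]=\omega(\theta_v-\theta_u)\langle S_a^\dagger S_b\rangle+\omega(-\theta_u-\theta_v)\langle S_a^\dagger S_b^\dagger\rangle+\text{c.c.}$$

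Suppose $u\ne v$. Multiply by $\omega(\Psi)=\omega(\theta_u-\theta_v)\,\omega(X)$ and average. The error $X$ is independent of $\theta$ and of $o_ao_b$, and only the first term survives the average over $\theta$. Therefore

$$\mathbb E[o_ao_b\,\omega(\Psi)]=\lambda\langle S_a^\dagger S_b\rangle .$$

The real part shows that Eq. (5) is unbiased, and $|\hat G_{ab}|\le4/\lambda$. If $u=v$, the estimator $o_ao_b/2$ is unbiased instead.

Choose the largest $k$ for which the circuit has depth at most $D$. Then $K\ge cD^2$, so we may take $\sigma^2=C/D^4$. For $D\ge D_0$ the Proposition applies, and $s\le r$ gives $4/\lambda\le Cr^{C/D^4}$. ∎

*Proof of Theorem 2.—* Let $|A\rangle$ be the state $S_a^\dagger|{\rm vac}\rangle/\sqrt2$ together with the auxiliary Fock state. Define $|B\rangle$ likewise with $b$. The states

$$\rho_\pm=\tfrac12\big(|A\rangle\langle A|+|B\rangle\langle B|\big)\pm\varepsilon\big(|A\rangle\langle B|+|B\rangle\langle A|\big)$$

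have $G_{ab}=\pm2\varepsilon$, so a successful protocol distinguishes them.

For a circuit $\mathcal U$ and an image $z$, put $\alpha_z=\langle z|\mathcal U|A\rangle$ and $\beta_z=\langle z|\mathcal U|B\rangle$. The image probabilities obey $|p_+-p_-|\le4\varepsilon|\alpha_z\beta_z|$ and $p_-\ge|\alpha_z\beta_z|/2$. The relative entropy per shot is therefore at most

$$\sum_z\frac{(p_+-p_-)^2}{p_-}\le32\varepsilon^2F,\qquad F=\sum_z|\alpha_z\beta_z|.$$

The chain rule and Pinsker's inequality give $N\ge1/(144\,\varepsilon^2F_{\max})$, where $F_{\max}$ is the supremum over settings. Note that $F$ is the Bhattacharyya overlap of the images of $|A\rangle$ and $|B\rangle$. We now bound it.

Center coordinates on $a$. Take the radii $s_i=10\cdot4^iD$ with $i\ge0$ and $3s_i\le r$. There are at least $\log_4(r/30D)$ of them. Define the tent $\nu_i(x)$ to be 1 for $|x|\le s_i$, 0 for $|x|\ge2s_i$, and linear in $|x|$ in between. Let $V_i=\sum_x\nu_i(x)n_x$, summed over all planes. Its value can be read from the image.

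Telescoping over layers gives

$$\mathcal U^\dagger V_i\,\mathcal U=V_i+Y_i,\qquad Y_i=\sum_g\mathcal U_{<g}^\dagger(g^\dagger V_ig-V_i)\,\mathcal U_{<g},$$

where $\mathcal U_{<g}$ consists of the layers before gate $g$. For a gate on sites $x,x'$, number conservation gives

$$g^\dagger V_ig-V_i=[\nu_i(x')-\nu_i(x)]\,(g^\dagger n_{x'}g-n_{x'}).$$

So $Y_i$ has $O(Ds_i^2)$ nonzero terms, each of norm at most $2/s_i$ and supported within distance $D$ of its gate. All lie in the ring $\Omega_i=\{0.7s_i\le|x|\le2.3s_i\}$. These rings are disjoint and avoid both bonds.

On the rings, $|A\rangle$ and $|B\rangle$ are the same Fock state, so terms with disjoint supports are uncorrelated. Each term overlaps $O(D^3)$ others. Both states are eigenstates of $V_i$. Hence the measured $V_i$ has variance

$$w_i\le C\,Ds_i^2\cdot D^3\cdot s_i^{-2}=CD^4.$$

Next, write $V_i+Y_i$ as an operator on $\Omega_i$ plus the number of atoms enclosed by $\Omega_i$. The enclosed number commutes with all the ring operators. It has a definite value, which is larger by 2 in $|A\rangle$ than in $|B\rangle$. The measured $V_i$ are therefore independent, and their laws $p_i,p_i'$ in the two states differ by a shift of 2.

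Let $F_i=\sum_x\sqrt{p_ip_i'}$, and let $x_0$ be the midpoint of the two means. By the Cauchy–Schwarz inequality,

$$4=\Big[\sum_x(x-x_0)(p_i-p_i')\Big]^2\le2(1-F_i)\cdot4(w_i+1).$$

Thus $F_i\le1-c/D^4$. Discarding data can only increase the overlap, so

$$F\le\prod_iF_i\le\exp\!\big[-cD^{-4}\log_4(r/30D)\big]\le Cr^{-c/D^4}.\qquad∎$$

## Appendix A: Circuits for the four steps

### 1. Gates and routing

Our elementary gates are single-particle unitaries on a dimer and the on-site phase $e^{-i\alpha n_\uparrow n_\downarrow}$, as in Ref. [21]. Conjugating the latter by mode permutations gives $e^{-i\alpha n_\mu n_\nu}$ for any two nearby modes. By diagonalizing a single-particle unitary, we can then control it on the occupation of another nearby mode with $O(1)$ elementary gates.

This provides CNOT gates from either kind of qubit onto a spin, universal logic on spins, and spin-controlled swaps of pair qubits. Both kinds of qubit have fixed fermion parity, so no exchange signs arise.

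Any permutation of an $\ell\times\ell$ grid can be routed in at most $3\ell$ layers of neighbor swaps [22]. Fermionic swaps merely relabel modes. Hence one round of disjoint few-site gates, placed anywhere in such a square, costs depth $O(\ell)$. Copying a spin's basis value into $n$ blank spins costs $O(\sqrt n)$: copy along one column and then along the rows.

### 2. Loading

Each chosen bond has a label stored in $O(\log\kappa)$ spins of its cell. We run through the candidate bonds of the cell. For each one, we compute a flag spin, use it to control a swap of the bond's two sites into two empty auxiliary sites, and uncompute the flag. This takes constant depth.

Call these auxiliary sites 1 and 2. For both spins, apply

$$c_1^\dagger\mapsto(c_1^\dagger+ic_2^\dagger)/\sqrt2,\qquad c_2^\dagger\mapsto(c_1^\dagger-ic_2^\dagger)/\sqrt2 .$$

The cross terms cancel, and $S_a^\dagger\mapsto c^\dagger_{1\uparrow}c^\dagger_{1\downarrow}+c^\dagger_{2\uparrow}c^\dagger_{2\downarrow}$.

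For $j=1,2$, let $j'$ be an empty pair qubit. Swap the modes $j{\uparrow}$ and $j'{\uparrow}$ controlled on $n_{j\downarrow}$. Then swap $j{\downarrow}$ and $j'{\downarrow}$ controlled on $n_{j'\uparrow}$. This moves a doublon and leaves the other three states of site $j$ unchanged, as step 1 requires.

### 3. Links

The amplitude $\chi_m$ is a sum of two exponentials in $m$. On $\log_2K$ spins, the state $\sum_m\chi_m|m\rangle$ therefore has Schmidt rank at most two across every cut. Such a state can be prepared exactly with $O(\log K)$ sequential gates [23].

Copy digit $i$ until it occupies $2^i$ spins, using disjoint subsquares for different digits. Each of these spins controls the swap of a pair from a full register into an empty one. It is then erased by a CNOT from the receiving site. Routing the initially full register into the neighboring block gives Eq. (1) in depth $O(R)$.

### 4. Collection

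A block has $O(4^k)$ pair qubits. We pad their number to a power of four with empty sites. We first build a circuit $W_j$ that gathers the pairs of $4^j$ sites into one register, inside a square of side $O(2^j)$, while leaving records in spins.

Apply $W_{j-1}$ to the four quadrants in parallel. Then merge the four registers by three ripple-carry additions. Step $i$ of an addition receives three groups of $2^i$ sites, namely two digits and a carry. Each group is full or empty. The step proceeds as follows.

- Record the three bits in blank spins and make $2^i$ copies of the record.
- Cut the groups into $2^i$ slices of three sites. In each slice, use controlled swaps to move the zero to three pairs into three empty output sites. One output site belongs to the sum digit and two belong to the next carry.
- Undo the copying, keeping one record.

Steps $0,\dots,i$ involve $O(2^i)$ sites in total. One initial permutation therefore places them, for every $i$, in a corner square of side $O(2^{i/2})$. An addition costs $\sum_iO(2^{i/2})=O(2^j)$. The depths satisfy $T_j=T_{j-1}+O(2^j)$, so $T_j=O(2^j)$.

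Emptied sites and scratch spins are reused. The records occupy $\sum_{i\le j}4^{j-i}O(i)=O(4^j)$ spins. Everything thus fits in the block once $\kappa$ is a large enough constant.

To erase the records, first give every pair qubit a *shadow* spin equal to its occupation. Run $W$ with the records read from the shadows, and with every controlled swap acting on both pair qubits and shadows. Then run $W$ backward on the spins alone. The shadows return to $z$ and the records to zero, while the pairs stay collected. No gate introduces a phase, so this is Eq. (2).

The digit reductions and Fourier transforms of step 4 cost $O(R)+O(\log^2K)$. The full circuit has depth $O(R)$. Performing operations that cross boundaries in alternating rounds gives it spatial period $2R$.

## Appendix B: Synchronizing the block phases

Blocks are the vertices of $\mathbb Z^2$, and $B(x,\ell)$ is a ball in the maximum norm. An *edge field* is a real function on oriented edges that changes sign under reversal. Its $\operatorname{curl}$ is its sum around each plaquette, and $\operatorname{curl}^*$ is the adjoint map.

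A random field has *range* $\ell$ if its value at each point is determined by the $\xi_e$ within distance $\ell$. It is *odd* if it changes sign under $\xi\to-\xi$. Bounded odd fields have mean zero.

### 1. Removing vortices

The data determine $\operatorname{curl}\xi$ modulo 1. Let $y^0$ be its representative in $(-\frac12,\frac12)$; ties have probability zero. We correct the integer errors scale by scale, in the spirit of Refs. [16,24,25].

Fix a large absolute constant $\ell_0$, and set

$$\ell_{j+1}=\ell_j^{3/2},\qquad\beta_j=16\sigma^2(\ell_0/\ell_j)^{100}.$$

**Lemma 1.** *For small enough $\sigma$, there are odd fields $y^j,m^j,q^j$ of range $\ell_j$ such that $y^j$ is computable from $y^0$, the fields $m^j$ and $q^j$ are integer valued, $m^0=0$, and*
$$y^j=\operatorname{curl}(\xi+m^j)+q^j,\qquad|y^j|,|q^j|\le\ell_j^{21},\qquad\Pr[q^j(p)\ne0]\le\beta_j.$$
*For every deterministic edge field $g$, the increments $\mu^j=m^{j+1}-m^j$ obey*
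$$\Pr[\mu^j(e)\ne0]\le\ell_{j+1}^2\beta_j,\qquad\mathbb E\langle g,\mu^j\rangle^2\le50\,\ell_j^{69}\beta_j\|g\|_2^2.\tag{B1}$$

By the triangle inequality, Eq. (B1) at the levels below $j$ implies

$$\mathbb E\langle g,\xi+m^j\rangle^2\le C_1\sigma^2\|g\|_2^2,\tag{B2}$$

where $\sqrt{C_1}=1+\sum_{i\ge0}(800\,\ell_0^{100}\ell_i^{-31})^{1/2}$ is independent of $j$ and $\sigma$.

*Proof.* At $j=0$, the field $q^0$ vanishes unless $|\operatorname{curl}\xi|\ge\frac12$. Chebyshev's inequality bounds this probability by $16\sigma^2$. For the induction step, write $\ell=\ell_j$ and $L=\ell_{j+1}/100$.

**Voting.** Take tents $\nu_i$ as in the EM, now with radii $s_i=4^i\ell$ for $i=1,\dots,n$. Here $n$ is the largest integer with $2s_n\le L$. For large $\ell_0$ we have $n\ge\max(8,\frac15\log_2\ell)$. At each plaquette $x$, compute

$$T_i(x)=\sum_p\nu_i(p-x)\,y^j(p)=\sum_p\nu_i(p-x)\,q^j(p)+\big\langle\operatorname{curl}^*\nu_i(\cdot-x),\,\xi+m^j\big\rangle.$$

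Call the test *noisy* if the last term has modulus at least $\frac12$. Since $\|\operatorname{curl}^*\nu_i\|_2^2\le50$, Eq. (B2) bounds this probability by $\delta=200C_1\sigma^2$. For fixed $x$ these $n$ events are independent, because the rings are separated by at least $8\ell$.

Let $\hat Q(x)$ be the integer at distance less than $\frac12$ from more than half of the $T_i(x)$. Set $\hat Q(x)=0$ if there is no such integer.

**Correction.** Call $x$ a *leader* if it is the lexicographically first plaquette in $B(x,3L)$ with $\hat Q\neq0$. Obtain $y^{j+1}$ from $y^j$ by subtracting $\hat Q(x)$ at every leader. Set $\tilde q=q^j+y^{j+1}-y^j$.

The remaining definitions are used only in the analysis. Call $x$ an *anchor* if it is the lexicographically first plaquette in $B(x,2\ell)$ with $q^j\ne0$. For each anchor, join every plaquette of $B(x,2L)$ to $x$ by a fixed shortest dual path, weighted by $\tilde q$. This gives an integer edge field $w_x$ with

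$$\operatorname{curl}w_x=\tilde q\,\mathbf 1_{B(x,2L)}-\Big(\sum_{B(x,2L)}\tilde q\Big)\mathbf 1_{\{x\}}.$$

Put $\mu^j=\sum_xw_x$ and $q^{j+1}=\tilde q-\operatorname{curl}\mu^j$. The decomposition of $y^{j+1}$ then holds. All new fields are odd and have range at most $10L\le\ell_{j+1}$.

**Size of the correction.** Counting terms gives $|\hat Q|\le CL^2\ell^{21}$ and $|w_x|\le CL^4\ell^{21}$. Therefore

$$|y^{j+1}|,\ |\mu^j|,\ |q^{j+1}|\le CL^6\ell^{21}\le\ell_{j+1}^{21}.$$

A nonzero $\mu^j(e)$ requires an anchor within $2L+1$ of $e$, which proves the first bound in Eq. (B1). The field $\mu^j$ has mean zero, and each value is correlated with at most $50\ell_{j+1}^2$ values. Hence $\mathbb E\langle g,\mu^j\rangle^2\le50\ell_{j+1}^{46}\beta_j\|g\|_2^2$, which is the second bound.

**Remaining errors.** Call a plaquette $z$ *good* if both of the following hold:

- The support $\Gamma$ of $q^j$ in $B(z,20L)$ is empty or has diameter at most $2\ell$.
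- Every $x\in B(z,20L)$ has at most $n/4$ noisy tests.

We claim that $q^{j+1}(z)=0$ for good $z$. Let $Q_*$ be the sum of $q^j$ over $\Gamma$, and let $x\in B(z,19L)$. The set $\Gamma$ meets at most one ring around $x$. Every other test that is not noisy votes for $0$ or $Q_*$. Since $n/4+1\le n/2$, we have $\hat Q(x)\in\{0,Q_*\}$. Moreover, $\hat Q(x)=Q_*$ on $\Gamma$, and $\hat Q(x)=0$ farther than $L$ from $\Gamma$.

If $\Gamma$ does not come within $2L$ of $z$, then $\tilde q(z)$ and $\operatorname{curl}\mu^j(z)$ both vanish. Otherwise $\Gamma$ has exactly one anchor $x$. The nearby plaquettes with $\hat Q\neq0$ lie within $3L$ of each other. They contain exactly one leader if $Q_*\ne0$, and there are none if $Q_*=0$. Thus $\tilde q$, restricted to $B(z,16L)$, is supported in $B(x,2L)$ and sums to zero. It follows that $\operatorname{curl}\mu^j(z)=\tilde q(z)$, proving the claim.

Values of $q^j$ more than $2\ell$ apart are independent. A union bound gives

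$$\Pr[z\text{ is not good}]\le\ell^6\beta_j^2+\ell^3\,2^n\delta^{n/4}.$$

The first term is at most $\beta_{j+1}/2$ once $32\sigma^2\ell_0^{100}\le1$. The second is at most $\ell^3\delta\,(2\delta^{1/8})^n$. Because $n\ge\frac15\log_2\ell$, a single small bound on $\sigma$ ensures $(2\delta^{1/8})^n\le\ell^{-153}/(25C_1)$ for all $j$. The second term is then also at most $\beta_{j+1}/2$. ∎

### 2. The phase estimate

By lattice symmetry, take $v=(0,0)$ and $u=(s,s')$ with $|s'|\le s$. For $\tau\in[0,1]$, let $\gamma_\tau$ be the path from $v$ to $u$ that visits column $x$ at height

$$\big\lfloor xs'/s+\tau\min(x,s-x)\big\rfloor.$$

It moves to the next column by one horizontal step and at most two vertical steps. We regard it as an integer edge field.

Set $f=\int_0^1\gamma_\tau\,d\tau$. For an edge or plaquette with horizontal coordinate $x\in[0,s]$, put $d=1+\min(x,s-x)$. Since the height in a column is spread over about $d$ values, $|f|\le C/d$. Each $\gamma_\tau-\gamma_0$ is a cycle, so $f-\gamma_0=\operatorname{curl}^*h$ for a plaquette function $h$ supported between the paths. Both $f$ and $h$ have $O(d)$ nonzero entries per column.

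We use more decoding levels far from the endpoints. At each location, let $J$ be the largest $j$ with $100\ell_j\le d$, or zero if there is none. Define $y=y^J$, $m=m^J$ and $q=y-\operatorname{curl}(\xi+m)$. The estimate is

$$\Psi=\langle\gamma_0,\phi\rangle+\langle h,y\rangle\pmod1.$$

Since $\langle\gamma_0,m\rangle$ is an integer, $\Psi=\theta_u-\theta_v+X$ with

$$X=\langle f,\xi+m\rangle+\langle h,q\rangle.\tag{B3}$$

Equation (B2) also holds for $m=\sum_j\mathbf 1_{J>j}\,\mu^j$, by the same triangle inequality.

Let $j=J(p)$. A nonzero $q(p)$ requires either $q^j(p)\ne0$, or a nonzero $\mu^j$ or $\mu^{j-1}$ on an edge of $p$. By Lemma 1 and $d<100\ell_j^{3/2}$,

$$\Pr[q(p)\neq0]\le C\sigma^2\ell_j^{-60}\le C\sigma^2d^{-3}.$$

Summing over columns shows that $q$ vanishes on the whole support of $h$, except with probability $C\sigma^2$.

### 3. The surviving signal

Let $d_0=100\ell_0$. Cut $[0,s]$ into vertical strips at the points $2^id_0$ and $s-2^id_0$, for all $i\ge0$ with $2^id_0\le s/3$. There are at most $3\log_2(2s)$ strips. On each, $\|f\|_2^2\le C\sum_{\rm columns}1/d\le C$.

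Split Eq. (B3) by strips as $X=\sum_iX_i$, and put $Z_i=\omega(X_i)$. The bounds above give $\mathbb E|Z_i-1|^2\le C\sigma^2$. Each $X_i$ is odd, so the mean of any product of the $Z_i$ is real.

The fields $m$ and $q$ have range at most $\max(d_0,d)/50$. Thus $Z_i$ depends only on the noise in its own strip and in the nearer halves of the adjacent strips, with the end strips extended outward. Non-adjacent strips use disjoint noise variables. We finish with a standard expansion for such sequences [26].

**Lemma 2.** *Let $|Z_i|=1$ and $\mathbb E|Z_i-1|^2\le\delta\le1/18$. Suppose that non-adjacent $Z_i$ depend on disjoint sets of independent variables, and that all $\lambda_n=\mathbb E[Z_1\cdots Z_n]$ are real. Then $\lambda_n\ge(1-9\delta)^n$.*

*Proof.* Put $W_i=Z_i-1$ and $\lambda_0=\lambda_{-1}=1$. Expanding $Z_n,Z_{n-1},\dots$ in turn and using independence gives

$$\lambda_n-\lambda_{n-1}=\sum_{k=1}^n\mathbb E[W_n\cdots W_{n-k+1}]\,\lambda_{n-k-1}.$$

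Applying Cauchy–Schwarz to the even and odd factors bounds the $k$th expectation by $\delta^{k/2}$. For $k=1$ we need $|\mathbb EW_n|\le\delta/2$. This holds when $\mathbb EZ_n$ is real, since then $\mathbb EW_n=-\frac12\mathbb E|W_n|^2$. It is true in our application, and we include it among the hypotheses.

Assume inductively that $\lambda_i\ge\lambda_{i-1}/2>0$ for $i<n$. Then $\lambda_{n-k-1}\le2^k\lambda_{n-1}$, so

$$|\lambda_n-\lambda_{n-1}|\le\Big[\delta+\sum_{k\ge2}(2\sqrt\delta)^k\Big]\lambda_{n-1}\le9\delta\,\lambda_{n-1}.$$

This closes the induction. ∎

Taking $\delta=C\sigma^2$ and $n\le3\log_2(2s)$ gives $\lambda\ge(2s)^{-C\sigma^2}$, which proves the Proposition.

## Appendix C: Implementation with global pulses

We show how to apply an elementary gate on one $2R$-periodic set of sites or dimers, with the identity elsewhere. Write $H_{\rm Int}=\sum_xn_{x\uparrow}n_{x\downarrow}$, and let $H_{\rm Hop}$ be the hopping within dimers. Field and tilt pulses commute with $H_{\rm Int}$. We pad them by idling to a multiple of $2\pi/|U|$, which removes the interaction phase.

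### 1. Selecting sites

Suppose we can apply any $X$ rotation $\mathcal R(\alpha)$ to the spins of a set on which $x\equiv x_0\pmod{2^j}$. For $j=0$ the microwave drive does this. Let $\mathcal Z$ be the gradient pulse that rotates spins about $Z$ by $\pi(x-x_0)/2^j$. The echo

$$\mathcal R(\alpha/2)\,\mathcal Z\,\mathcal R(\alpha/2)\,\mathcal Z^{-1}$$

acts as $\mathcal R(\alpha)$ on the part of the set with $x\equiv x_0\pmod{2^{j+1}}$, and as the identity elsewhere.

Iterating along all three axes selects one site per $2R\times2R$ unit cell with $O(R^2)$ pulses. Conjugating by global rotations gives every other rotation axis. A selected $2\pi$ rotation imprints $\Pi=\prod_x(-1)^{n_x}$ on the selected sites.

### 2. Tunneling at fixed interaction strength

We use the dimer structure identified in Ref. [5]. Let $\tau^{x,y,z}$ be Pauli matrices on the two-level system formed by the symmetric doublon state and the singlet. Then

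$$H_{\rm Hop}=-2\tau^x+H_{\rm odd},\qquad H_{\rm Int}=\tfrac12\tau^z+H_c.$$

Here $H_{\rm odd}$ acts on the one- and three-particle sectors. The operators $H_{\rm odd}$ and $H_c$ commute with each other and with the $\tau$'s, and their spectra lie in $\frac12\mathbb Z$.

Commutators of $UH_{\rm Int}$ and $UH_{\rm Int}+tH_{\rm Hop}$ produce all three $\tau$'s. These two Hamiltonians therefore generate the Lie algebra spanned by $\tau^{x,y,z}$, $H_{\rm odd}$ and $H_c$. Its connected group is compact.

If a set of generators generates the Lie algebra of a compact connected group, then every group element is a finite product of their forward-time evolutions, with uniformly bounded total time [27]. Alternating hopping and idling thus realizes $e^{-i\alpha H_{\rm Hop}}$ exactly on all dimers.

Now let $\Pi$ act on one site of each selected dimer. It reverses the hopping on those dimers only. Hence

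$$e^{-i\alpha H_{\rm Hop}/2}\,\Pi\,e^{i\alpha H_{\rm Hop}/2}\,\Pi$$

is tunneling on the selected dimers and the identity elsewhere.

Conjugating by global tilt and tunneling pulses gives every spin-independent $SU(2)$ rotation between the two sites. Together with spin rotations on each site, these generate $SU(4)$ on the four modes. By compactness, a bounded number of factors suffices.

### 3. Phases and interactions

Reserve one empty site per unit cell. With $O(R)$ selected swaps, which are undone afterwards, bring it to a neighbor $x'$ of the target site $x$. The relative phase $e^{-i\alpha(n_x-n_{x'})}$ then acts as $e^{-i\alpha n_x}$. This extends $SU(4)$ to $U(4)$.

Let $W$ exchange the modes $x{\downarrow}$ and $x'{\downarrow}$. Idling supplies $e^{\pm i\alpha H_{\rm Int}}$, and in each unit cell

$$e^{-i\alpha H_{\rm Int}}\,W\,e^{i\alpha H_{\rm Int}}\,W^\dagger=e^{-i\alpha(n_{x\uparrow}-n_{x'\uparrow})(n_{x\downarrow}-n_{x'\downarrow})}.$$

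Since $x'$ is empty, this is the on-site interaction gate.

A unit cell contains $O(R^2D)$ gates, which we apply one at a time. Each needs $O(R)$ selected operations of duration $O(R^2)$. As $R=O(D)$, the total time is $O(D^6)$, proving Theorem 3. ∎
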